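\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\epsilon}{\varepsilon}

\title[Hermitian Yang-Mills connections and the maximum principle]{Hermitian Yang-Mills connections on blowups via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Sektnan proved that a Hermitian Yang-Mills connection persists when a K\"ahler manifold is blown up at finitely many points, provided the exceptional divisors are small. We give a short proof using only textbook elliptic theory. One plurisubharmonic barrier and one Poincar\'e inequality on a fixed domain replace the weighted Fredholm theory and the limiting arguments of the original proof. The construction remains asymptotically explicit, and does not use the Hitchin-Kobayashi correspondence.
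\end{abstract}

\maketitle

\section{Introduction}

Hermitian Yang-Mills connections are the canonical connections on holomorphic vector bundles, but the general existence theory says little about their shape. Blowups are one setting in which they can be constructed directly. The purpose of this note is to show that the construction needs very little analysis.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$, let $(E,h)$ be a Hermitian vector bundle on $X$, and let $\pi:Y=\Bl_pX\to X$ be the blowup at a point, with exceptional divisor $D$. We use the metrics of Dervan-Sektnan \cite{DS}, recalled in \eqref{metrics}. The K\"ahler metric $\omega_\epsilon$ is obtained by gluing in the Burns-Simanca metric at length scale $\epsilon$, and the Hermitian metric $h_\epsilon$ by flattening $\pi^*h$ near $D$. With this parametrisation $[\omega_\epsilon]=\pi^*[\omega]-\kappa\epsilon^2[D]$ for a fixed $\kappa>0$. We give a new proof of the main theorem of \cite{DS}.

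\begin{thm}\label{main}
Let $A$ be a Hermitian Yang-Mills connection on $(E,h)$. For every sufficiently small $\epsilon>0$, there is a connection $A_\epsilon$ on $(\pi^*E,h_\epsilon)$ which is Hermitian Yang-Mills with respect to $\omega_\epsilon$, and whose holomorphic structure is isomorphic to that of $\pi^*A$.
\end{thm}

We also obtain the accompanying statement that $A_\epsilon$ agrees with $\pi^*A$ to order $\epsilon$, in the following precise form. Here $\|\cdot\|_k$ is the scale-invariant $C^{k,\alpha}$-norm of Definition \ref{norms}, and $g_\epsilon=(h^{-1}h_\epsilon)^{1/2}$ is the natural isometry $(\pi^*E,h_\epsilon)\to(\pi^*E,\pi^*h)$.

\begin{thm}\label{asymptotics}
The connection $A_\epsilon$ satisfies $\|A_\epsilon-\pi^*A\|_1\leq C\epsilon$. The isometry $g_\epsilon$ identifies it with $\pi^*A+a_\epsilon$, where
\[
\|a_\epsilon\|_1\leq C\epsilon^2|\log\epsilon|^2,\qquad \sup_Y|a_\epsilon|_{\omega_\epsilon}\leq C\epsilon .
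\]
The constant $C$ is independent of $\epsilon$.
\end{thm}

As in \cite{DS}, several points can be treated at once.

\begin{thm}\label{many}
Fix distinct points $p_1,\dots,p_m\in X$ and numbers $b_1,\dots,b_m>0$. Theorems \ref{main} and \ref{asymptotics} hold on $\Bl_{p_1,\dots,p_m}X$ for the metrics glued at scale $\sqrt{b_j}\,\epsilon$ at $p_j$, whose K\"ahler class is $\pi^*[\omega]-\kappa\epsilon^2\sum_jb_j[D_j]$.
\end{thm}

There are several earlier approaches. Buchdahl \cite{Bu}, for surfaces, and Sibley \cite{Si}, in general, showed that stability is preserved by such pullbacks. Existence then follows, without estimates, from the much deeper theorem of Donaldson \cite{Do} and Uhlenbeck-Yau \cite{UY}. That theorem also transfers existence from $\omega_\epsilon$ to every cohomologous K\"ahler metric, a fact quoted in \cite{DS}; none of our proofs uses it. The direct proof in \cite{DS} bounds the inverse of the linearised operator uniformly in $\epsilon$. This takes Lockhart-McOwen theory and weighted Sobolev duality on $X\setminus\{p\}$, the corresponding theory on $\Bl_0\C^n$ and $\C^n\setminus\{0\}$, and a contradiction argument with a limit on each of these three spaces. Clarke-Tipler \cite{CT} treat centres of codimension at least three, and certain semistable bundles, by splitting the space of sections and expanding the linearised operator in $\epsilon$.

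Our strategy is to give up the uniform bound. We perturb $\pi^*A$ itself, as in \cite{CT}, so that no bundle metrics are glued during the analysis. In scale-invariant norms its error is $O(\epsilon^2|\log\epsilon|)$, so an inverse of norm $O(|\log\epsilon|)$ is more than enough, and this weaker bound is elementary. The function $\log(\epsilon^2+|z|^2)$ is plurisubharmonic, and its complex Hessian is nowhere zero on the blown-up ball, even along $D$. It is therefore a barrier on the whole region where the geometry degenerates. The maximum principle reduces the estimate to the complement of a fixed ball, where nothing depends on $\epsilon$ and a Poincar\'e inequality applies. We finish with the usual contraction argument, as in \cite{DS} and \cite[Chapter 8]{Sz}.

These tools are familiar in the subject. A barrier is combined with an $L^2$-estimate by S\'a Earp \cite{SE} and Jacob-Walpuski \cite{JW} on asymptotically cylindrical manifolds. In a collapsing problem, Fu-Zhang \cite{FZ} use a fixed Poincar\'e inequality coming from simplicity, and let the smallness of the error absorb non-uniform constants. Our contribution is the observation that, with the barrier above, such an argument supplies all the linear theory needed on a blowup.

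\vspace{4mm}

\noindent{\bf Outline:} Section \ref{prelim} sets up the equation and lists the elliptic estimates we quote. Section \ref{scaled} defines the norms and estimates the error. The linear estimate is proved in Section \ref{linear}, and the three theorems in Section \ref{proof}.

\section{Preliminaries on the Hermitian Yang-Mills equation}\label{prelim}

The material here is standard; see \cite{Ko}. A unitary connection $A$ is \emph{Hermitian Yang-Mills} if $F_A^{0,2}=0$ and $i\Lambda F_A=c\Id$ for a constant $c$, where $\Lambda$ is contraction with the K\"ahler form. For any unitary connection, the K\"ahler identities give, on sections of $\End E$,
\[
\Delta:=d_A^*d_A=i\Lambda(\bar\partial_A\partial_A-\partial_A\bar\partial_A).
\]
On functions our convention is likewise $\Delta=d^*d=-2\Lambda\ddb$.

Suppose $F_A^{0,2}=0$, and let $s$ be a Hermitian endomorphism with $f=\Id+s$ positive. Then $f^{-1}\circ\partial_A\circ f+f\circ\bar\partial_A\circ f^{-1}$ is a unitary connection defining an isomorphic holomorphic structure. It equals $A+a(s)$, where
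\[
a(s)=f^{-1}\partial_As-(\bar\partial_As)f^{-1}.
\]
From $F_{A+a}=F_A+d_Aa+a\wedge a$ we obtain
\begin{equation}\label{expansion}
i\Lambda F_{A+a(s)}=i\Lambda F_A+\Delta s+Q(s),
\end{equation}
with the Hermitian endomorphism
\begin{equation}\label{Q}
Q(s)=i\Lambda\Big(d_A\big((f^{-1}-\Id)\partial_As-(\bar\partial_As)(f^{-1}-\Id)\big)+a(s)\wedge a(s)\Big).
\end{equation}
Since $\tr(a\wedge a)=0$, Stokes' theorem shows that $\tr Q(s)$ has integral zero.

We call a holomorphic bundle \emph{simple} if its holomorphic endomorphisms are the constant multiples of $\Id$.

\begin{lem}\label{splitting}
A Hermitian Yang-Mills bundle on $X$ is an orthogonal direct sum of simple Hermitian Yang-Mills bundles with the same constant $c$.
\end{lem}

\begin{proof}
If $\bar\partial_At=0$ then $\Delta t=[i\Lambda F_A,t]=0$, so $t$ is parallel. If $t$ is not scalar, the eigenspaces of $t+t^*$ or of $i(t-t^*)$ give a nontrivial parallel orthogonal splitting. Now induct on the rank.
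\end{proof}

We will use the following interior estimates \cite[Chapters 6, 8, 9]{GT}. Fix $\alpha\in(0,1)$, a connected relatively compact domain $V$ in a manifold, and a compact set $V'\subset V$. Then
\begin{align}
\|v\|_{C^{2,\alpha}(V')}&\leq C\big(\|\Delta v\|_{C^{0,\alpha}(V)}+\|v\|_{C^0(V)}\big),\label{schauder}\\
\|v\|_{C^{1}(V')}&\leq C\big(\|\Delta v\|_{C^0(V)}+\|v\|_{L^2(V)}\big).\label{interior}
\end{align}
For the pointwise bound in Theorem \ref{asymptotics} we also use Harnack's inequality, $\sup_{V'}v\leq C\inf_{V'}v$ for harmonic functions $v\geq0$ on $V$. The constants are uniform when the metrics are uniformly positive, and the metrics and connections are bounded with all derivatives.

\section{Scaled H\"older spaces}\label{scaled}

From now on $A$ is Hermitian Yang-Mills on $X$ with constant $c$, and we omit $\pi^*$. On $Y$, the bundle carries the metric $h$ and the connection $A$, while $\Lambda$ and $\Delta$ refer to $\omega_\epsilon$. We take $\epsilon$ small and write $\ell=|\log\epsilon|$. Constants $C$ are independent of $\epsilon$.

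After multiplying $\omega$ by a constant if necessary, take coordinates $z$ centred at $p$ and a holomorphic frame of $E$, both defined near $\{|z|\leq1\}$, in which
\[
\omega=\ddb(|z|^2+\varphi),\qquad \varphi=O(|z|^4),\qquad h=\Id+O(|z|^2).
\]
Put $U_R=\pi^{-1}\{|z|<R\}$. The Burns-Simanca metric $\eta$ is a K\"ahler metric on $\Bl_0\C^n$ which equals $\ddb(|\zeta|^2+\psi)$ off the exceptional divisor. Here $\psi=\log|\zeta|$ if $n=2$, and $\nabla^k\psi=O(|\zeta|^{4-2n-k})$ at infinity for all $k\geq0$ if $n>2$ \cite[Section 8.1.2]{Sz}. Let $r_\epsilon=\epsilon^{(n-1)/n}\leq\epsilon^{1/2}$ and $\chi=\chi_0(|z|/r_\epsilon)$, where $\chi_0:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The metrics of \cite{DS} are
\begin{equation}\label{metrics}
\omega_\epsilon=\omega+\ddb\big(\chi\cdot(\epsilon^2\psi(z/\epsilon)-\varphi)\big),\qquad h_\epsilon=(1-\chi)h+\chi\Id .
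\end{equation}
On $U_{r_\epsilon}$ the first formula reads $\omega_\epsilon=\epsilon^2\eta$ with $\zeta=z/\epsilon$, which defines it across $D$.

We cover $Y$ by three kinds of \emph{cells}, each with a \emph{size} $r$ and a compact \emph{core}:
\begin{itemize}
\item the outer cell $\Omega=Y\setminus\overline U_{1/4}$, of size $1$, with core $Y\setminus U_{1/2}$;
\item the annuli $\{r/2<|z|<2r\}$, of size $r\in[\epsilon,1/2]$, with cores $\{3r/4\leq|z|\leq3r/2\}$;
\item the cap $U_{2\epsilon}$, of size $\epsilon$, with core $\overline U_{3\epsilon/2}$.
\end{itemize}
The substitution $z=rw$ identifies each annulus with $\{1/2<|w|<2\}$, and the cap with the blowup of $\{|w|<2\}$. Together with $\Omega$, this gives three fixed models. We say that a tensor is $\mathcal O(t)$ on a cell if, on the model, each of its $C^k$-norms is at most $C_kt$. Define
\[
\rho=\min\big\{1,(\epsilon^2+|z|^2)^{1/2}\big\}\ \text{ on }U_1,\qquad \rho=1\ \text{ elsewhere}.
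\]
On a cell of size $r$, both $\rho/r$ and $r/\rho$ are uniformly bounded in the Lipschitz norm of the model.

\begin{definition}\label{norms}
For an $\End E$-valued form $u$ on $Y$, let $\|u\|_k$ be the supremum, over all cells, of the $C^{k,\alpha}$-norm of $u$ pulled back to the model.
\end{definition}

Each cell is covered, with uniform overlaps, by boundedly many cores of comparable size. So using cores in place of cells gives a uniformly equivalent norm.

\begin{lem}\label{geometry}
On a cell of size $r$, the form $r^{-2}\omega_\epsilon$ is uniformly positive and $\mathcal O(1)$, and
\[
i\Lambda F_A-c\Id=\mathcal O(\epsilon^2\ell/r^2).
\]
The factor $\ell$ can be omitted at points of $U_{r_\epsilon}$.
\end{lem}

\begin{proof}
On the outer cell, and on annuli with $r\geq4r_\epsilon$, we have $\omega_\epsilon=\omega$ and the claims are clear. On every cell $r^{-2}F_A=\mathcal O(1)$, as $F_A$ is a smooth two-form on $X$. This settles the cap, where $r^{-2}\omega_\epsilon=\eta$.

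On the remaining annuli $\chi=\mathcal O(1)$ and $\varphi=\mathcal O(r^4)=\mathcal O(\epsilon^2)$, while $\psi(z/\epsilon)$ is $\mathcal O(\ell)$ and its differential is $\mathcal O(1)$. Hence
\begin{equation}\label{difference}
r^{-2}\omega_\epsilon-r^{-2}\omega=\mathcal O(\epsilon^2\ell/r^2),
\end{equation}
without the factor $\ell$ on $U_{r_\epsilon}$, where $\chi=1$. Outside $U_{r_\epsilon}$ we have $\epsilon^2\ell/r^2\leq4\epsilon^{2/n}\ell\to0$, which gives positivity and boundedness. Inside $U_{r_\epsilon}$, boundedness follows from $\epsilon\leq r$, and positivity holds because $\eta$ is uniformly equivalent to the Euclidean metric on $\{|\zeta|\geq1/2\}$. Finally, contract $ir^{-2}F_A$ with the two metrics in \eqref{difference} and subtract.
\end{proof}

On the annuli and the cap, the connection form $h^{-1}\partial h$ is $\mathcal O(r)$. Working cell by cell, we therefore have
\begin{equation}\label{algebra}
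\|u\wedge v\|_k\leq C\|u\|_k\|v\|_k,\qquad\|d_Au\|_k\leq C\|u\|_{k+1},\qquad\|\rho^2\Lambda u\|_0\leq C\|u\|_0 .
\end{equation}
A cell of size $r$ has volume at most $Cr^{2n}$. Summing over dyadic sizes and using $n\geq2$ gives
\begin{equation}\label{volume}
\int_Y\rho^{-2}\omega_\epsilon^n\leq C .
\end{equation}

The error we must correct is $K=i\Lambda F_A-c_\epsilon\Id$, where the constant $c_\epsilon$ is chosen so that $\int_Y\tr K\,\omega_\epsilon^n=0$.

\begin{lem}\label{error}
We have $\|\rho^2K\|_0\leq C\epsilon^2\ell$, and $\rho^2|K|\leq C\epsilon^2$ on $U_{r_\epsilon}$. Moreover $c_\epsilon\int_Y\omega_\epsilon^n=c\int_X\omega^n$.
\end{lem}

\begin{proof}
Lemma \ref{geometry} and \eqref{volume} give $|c_\epsilon-c|\leq C\epsilon^2\ell$. Both bounds then follow from Lemma \ref{geometry}, since $\rho^2\ell\leq C$ on $U_{r_\epsilon}$. By the Poincar\'e lemma, $\tr F_A$ is cohomologous on $X$ to a form vanishing on $\{|z|\leq1/2\}$. Thus $\int_Y\tr F_A\wedge\omega_\epsilon^{n-1}=\int_X\tr F_A\wedge\omega^{n-1}$, which is the last claim.
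\end{proof}

\section{Linear theory}\label{linear}

We estimate $\Delta$ separately on the blown-up ball and on the outer cell, and then combine the two estimates.

\subsection{The barrier on the blown-up ball}

\begin{lem}\label{barrier}
Let $0<R\leq1/2$ and $N>0$. Let $v$ be a $C^2$ function, or section of $\End E$, on $\overline U_R$ with $|\Delta v|\leq N\rho^{-2}$. Then
\[
|v|\leq\sup_{\partial U_R}|v|+CN\log\frac{\epsilon^2+R^2}{\epsilon^2+|z|^2}\qquad\text{on }U_R,
\]
with $C$ independent of $R$.
\end{lem}

\begin{proof}
We claim that on $U_{1/2}$
\begin{equation}\label{key}
\Lambda\ddb\log\rho^2\geq C_0^{-1}\rho^{-2}
\end{equation}
for a uniform $C_0>0$. On an annulus or the cap, $\ddb\log\rho^2$ is the semipositive form $\ddb\log(t^2+|w|^2)$, where $t=\epsilon/r\leq1$. By Lemma \ref{geometry}, it suffices to bound its trace from below with respect to a fixed metric on the model. On an annulus, its Euclidean trace is
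\[
\frac{nt^2+(n-1)|w|^2}{(t^2+|w|^2)^2}\geq\frac15 .
\]
On the cap $t=1$, and the form is the pullback of a fixed K\"ahler form on $\C^n$. The differential of the blowdown map is nowhere zero, so the trace is positive on the compact closure of the model. This proves \eqref{key}.

Where $v\neq0$ we have Kato's inequality $\Delta|v|\leq|\Delta v|$, because
\[
|v|\,\Delta|v|=\operatorname{Re}\langle\Delta v,v\rangle-|d_Av|^2+\big|d|v|\big|^2\leq|v|\,|\Delta v| .
\]
At such points $\phi=|v|-C_0N\log\big((\epsilon^2+R^2)/\rho^2\big)$ therefore satisfies $\Delta\phi\leq-N\rho^{-2}<0$. If $\max\phi$ exceeded $\sup_{\partial U_R}|v|$, it would be attained at an interior point with $v\neq0$. There $\Delta\phi\geq0$, a contradiction.
\end{proof}

\subsection{The Poincar\'e inequality on the outer cell}

On $\Omega$ we have $\omega_\epsilon=\omega$, so the next statement does not involve $\epsilon$. Call a Hermitian endomorphism $s$ \emph{normalised} if $\int_\Omega\tr s\,\omega^n=0$.

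\begin{lem}\label{poincare}
If $E$ is simple on $X$, then $\|s\|_{L^2(\Omega)}\leq C\|d_As\|_{L^2(\Omega)}$ for all normalised $s$.
\end{lem}

\begin{proof}
Otherwise Rellich's theorem produces a nonzero normalised parallel endomorphism on $\Omega$. It is holomorphic, so it extends to $X$ by Hartogs' theorem. It is then a constant multiple of $\Id$, and the normalisation forces it to vanish.
\end{proof}

\subsection{The inverse on $\Bl_pX$}

\begin{thm}\label{inverse}
Suppose $E$ is simple on $X$. For each Hermitian endomorphism $u\in C^{0,\alpha}$ with $\int_Y\tr u\,\omega_\epsilon^n=0$, there is a unique normalised $Gu\in C^{2,\alpha}$ with $\Delta Gu=u$, and
\[
\|Gu\|_2\leq C\ell\,\|\rho^2u\|_0 .
\]
\end{thm}

\begin{proof}
Let $s\in C^{2,\alpha}$ be normalised, let $N>\|\rho^2\Delta s\|_0$, and put $S=\sup_Y|s|$. By Lemma \ref{poincare} and \eqref{volume},
\[
\|s\|_{L^2(\Omega)}^2\leq C\int_Y|d_As|^2\,\omega_\epsilon^n=C\int_Y\langle\Delta s,s\rangle\,\omega_\epsilon^n\leq CNS .
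\]
So \eqref{interior} on $\Omega$ gives $|s|\leq C(N+\sqrt{NS})$ on $Y\setminus U_{1/2}$. Lemma \ref{barrier} with $R=1/2$ extends this to
\[
S\leq C\big(\ell N+\sqrt{NS}\big),
\]
whence $S\leq C\ell N$. On a cell of size $r$, the operator $r^2\Delta$ is the Laplacian of $r^{-2}\omega_\epsilon$, so \eqref{schauder} holds for it uniformly by Lemma \ref{geometry}. Thus $\|s\|_2\leq C(N+S)\leq C\ell N$, and letting $N$ decrease gives $\|s\|_2\leq C\ell\|\rho^2\Delta s\|_0$.

In particular, the kernel of $\Delta$ on Hermitian endomorphisms is $\R\Id$. As $\Delta$ is self-adjoint and elliptic on the compact manifold $Y$, its image is the $L^2$-orthogonal complement of $\Id$.
\end{proof}

\section{Proof of the main results}\label{proof}

By \eqref{expansion}, the connection $A+a(s)$ is Hermitian Yang-Mills for $\omega_\epsilon$ when
\begin{equation}\label{equation}
K+\Delta s+Q(s)=0 .
\end{equation}

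\begin{prop}\label{solution}
For all small $\epsilon$, equation \eqref{equation} has a smooth Hermitian solution with $\|s\|_2\leq C\epsilon^2\ell^2$.
\end{prop}

\begin{proof}
The simple summands of Lemma \ref{splitting} share the constant $c$, so by Lemma \ref{error} they share $c_\epsilon$. We can therefore solve on each summand and take the direct sum. So assume $E$ is simple.

By \eqref{algebra} and the Neumann series, $s\mapsto(\Id+s)^{-1}-\Id$ is uniformly Lipschitz for $\|\cdot\|_2$ on a ball about $0$ of fixed small radius. Each product in \eqref{Q} has two factors vanishing at $s=0$. Hence on this ball \eqref{algebra} gives
\begin{equation}\label{quadratic}
\|\rho^2(Q(s)-Q(s'))\|_0\leq C(\|s\|_2+\|s'\|_2)\|s-s'\|_2 .
\end{equation}
The traces of $K$ and $Q(s)$ have integral zero, so we may define
\[
\mathcal N(s)=-G(K+Q(s)).
\]
Theorem \ref{inverse} and Lemma \ref{error} give $\|\mathcal N(0)\|_2\leq C_1\epsilon^2\ell^2$. On the ball $\|s\|_2\leq2C_1\epsilon^2\ell^2$, Theorem \ref{inverse} and \eqref{quadratic} bound the Lipschitz constant of $\mathcal N$ by $C\epsilon^2\ell^3$, which is at most $1/2$ for small $\epsilon$. Thus $\mathcal N$ maps the ball to itself, and its fixed point solves \eqref{equation}.

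For smoothness, note that $A+a(s)$ is conjugate by $f=\Id+s$ to the Chern connection of the $C^{2,\alpha}$ metric $H=h(f\cdot,f\cdot)$. In a holomorphic frame, the equation $i\Lambda\bar\partial(H^{-1}\partial H)=c_\epsilon\Id$ expresses the Laplacian of each entry of $H$ as a smooth function of the point, $H$ and $dH$. Schauder bootstrapping shows that $H$, and hence $f=(h^{-1}H)^{1/2}$, is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s$ from Proposition \ref{solution} and put $a_\epsilon=a(s)$. Then $A+a_\epsilon$ is Hermitian Yang-Mills on $(E,h)$ over $(Y,\omega_\epsilon)$. As $g_\epsilon$ is an isometry, $d_{A_\epsilon}=g_\epsilon^{-1}\circ(d_A+a_\epsilon)\circ g_\epsilon$ is Hermitian Yang-Mills on $(E,h_\epsilon)$. Its $(0,1)$-part is conjugate to $\bar\partial_A$ by $f^{-1}g_\epsilon$.
\end{proof}

The norm bounds of Theorem \ref{asymptotics} can be read off from this construction. The pointwise bound follows from them up to a factor $\ell^2$, which we remove by the classical oscillation argument based on Harnack's inequality.

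\begin{proof}[Proof of Theorem \ref{asymptotics}]
By \eqref{algebra}, $\|a_\epsilon\|_1\leq C\|s\|_2\leq C\epsilon^2\ell^2$. By \eqref{metrics}, $g_\epsilon-\Id$ is $\mathcal O(r^2)$ on a cell of size $r$, and vanishes there if $r\geq4r_\epsilon$. Hence $\|g_\epsilon-\Id\|_2\leq Cr_\epsilon^2\leq C\epsilon$, and
\[
\|A_\epsilon-A\|_1=\|g_\epsilon^{-1}d_Ag_\epsilon+g_\epsilon^{-1}a_\epsilon g_\epsilon\|_1\leq C\epsilon .
\]

It remains to show that $|d_As|_{\omega_\epsilon}\leq C\epsilon$. On a cell of size $r$ we have $|d_As|_{\omega_\epsilon}\leq C\epsilon^2\ell^2/r$, so only sizes $r\leq\epsilon\ell^2$ need attention. Let $v$ be the real or imaginary part of a matrix entry of $s$. Since the connection form is $\mathcal O(r)$, equation \eqref{equation}, Lemma \ref{error} and \eqref{quadratic} give
\[
\rho^2|\Delta v|\leq C\big(\rho^2|K|+\|s\|_2^2+\rho\|s\|_2\big)\leq C\epsilon^2\qquad\text{on }U_{r_\epsilon}.
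\]
For $2\epsilon\leq R\leq r_\epsilon$, let $M(R)=\osc_{\partial U_R}v$, and let $v_R$ be the harmonic function on $U_R$ with the same boundary values as $v$. Then $\osc_{U_R}v_R=M(R)$. By Lemma \ref{barrier},
\begin{equation}\label{replacement}
|v-v_R|\leq C\epsilon^2\quad\text{on any cell of size }R/2.
\end{equation}
Harnack's inequality for $v_R-\min v_R$, on the annulus of size $R/2$, gives $\osc_{\partial U_{R/2}}v_R\leq\theta M(R)$ with a uniform $\theta<1$. Therefore
\[
M(R/2)\leq\theta M(R)+C\epsilon^2 .
\]
Given $\epsilon\leq r\leq\epsilon\ell^2$, let $k$ be the largest integer with $2^{k+1}r\leq r_\epsilon$. Since $r_\epsilon/r\geq\epsilon^{-1/n}\ell^{-2}$, we have $k\geq\ell/C$. Iterating $k$ times yields
\[
M(2r)\leq C\theta^k\epsilon^2\ell^2+C\epsilon^2\leq C\epsilon^2 .
\]
By \eqref{replacement} with $R=2r$, the oscillation of $v$ on a cell of size $r$ is at most $C\epsilon^2$. Applying \eqref{interior} on the model to $v$ minus a constant gives $|dv|_{\omega_\epsilon}\leq C\epsilon^2/r\leq C\epsilon$ on the core. As $|d_As|_{\omega_\epsilon}\leq|ds|_{\omega_\epsilon}+C|s|$ and the cores cover $Y$, we are done.
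\end{proof}

\begin{rem}
The construction in \cite[Section 5]{DS} bounds the distance of the gauge transformation from $\Id$ by $Cr_\epsilon^{2-\delta}$ in a weighted space $C^{2,\alpha}_\delta$, for $\delta<0$ near $0$. That norm is equivalent to ours with a factor $r^{-\delta}$ inserted on cells of size $r$. The bounds on $s$ and $g_\epsilon$ above give $\|f^{-1}g_\epsilon-\Id\|_{C^{2,\alpha}_\delta}\leq C(r_\epsilon^{2-\delta}+\epsilon^2\ell^2)$. This recovers the same bound for all $-2/(n-1)<\delta\leq0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{many}]
Choose disjoint coordinate balls about the $p_j$. In the $j$-th ball, define the metrics, the cells and $\rho$ with $\sqrt{b_j}\,\epsilon$ in place of $\epsilon$, and let $\Omega$ be the complement of all the closed balls of radius $1/4$. Lemmata \ref{geometry} and \ref{barrier} and the oscillation argument concern one ball at a time. In Lemmata \ref{error} and \ref{poincare}, apply the Poincar\'e lemma and Hartogs' theorem in each ball. In Theorem \ref{inverse}, apply Lemma \ref{barrier} in each ball. All the scales are comparable to $\epsilon$, so the estimates keep their form, with constants depending on the $p_j$ and $b_j$. The proofs of Proposition \ref{solution} and Theorems \ref{main} and \ref{asymptotics} then apply unchanged.
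\end{proof}

\end{document}
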